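\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Hypergraph Ramsey Numbers via Majority Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\mathcal F$ of $k$-graphs, let $r_k(\mathcal F,n)$ be the least $N$ such that every $\mathcal F$-free $k$-graph on $N$ vertices has an independent set of size $n$. Bai, Hu, Liu and Wang recently proved that $r_k(\mathcal F_{k,r}\cup\mathcal H_{k,r},n)>2^{\Omega(n^{r-1}\log n)}$, where $\mathcal F_{k,r}$ is a family of three-edge configurations and $\mathcal H_{k,r}$ is an infinite family defined by connectivity conditions. Their proof combines a random palette with hypergraph containers.

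We give a short proof of the whole theorem that needs neither ingredient. A $k$-set is colored red if it passes more than two thirds of $\Theta(\log n)$ explicit parity tests, and blue cliques are ruled out by one application of the bounded differences inequality. As applications, we recover the sharp estimates $r_k(B^{(k)},n)=2^{\Theta(n\log n)}$ for the half-graph and $r_k(k+1,3;n)=2^{\Theta(n^{k-2}\log n)}$ for the Erd\H{o}s--Hajnal problem, and the lower bound for tight cycles with deleted edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-graph} is a hypergraph whose edges all have $k$ vertices. For a family $\mathcal F$ of $k$-graphs, $r_k(\mathcal F,n)$ denotes the least $N$ such that, however the $k$-subsets of an $N$-set are colored red and blue, some member of $\mathcal F$ appears in red or some $n$ vertices span only blue edges. We abbreviate $r_k(\{F\},n)$ to $r_k(F,n)$. We write $r_k(s,t;n)$ when $\mathcal F$ consists of the $k$-graphs with $s$ vertices and $t$ edges.

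Erd\H{o}s and Hajnal~\cite{EH} proved that $2^{\Omega(n)}\le r_3(4,3;n)\le 2^{O(n\log n)}$, obtaining the lower bound from the cyclic triangles of a random tournament. Fox and He~\cite{FH} showed that the upper bound is the truth, using an auxiliary graph of large girth and an entropy argument.

Mubayi and Suk studied two extensions to higher uniformity. The \emph{half-graph} $B^{(k)}$ lives on two disjoint $(k-1)$-sets $S$ and $T$. Its edges are the sets $S\cup\{t\}$ with $t\in T$, together with $T\cup\{u\}$ for one vertex $u\in S$. They proved in~\cite{MSconstruction} and~\cite{MSEH}, respectively, that
\begin{equation}\label{eq:MS}
 2^{\Omega(n)}\le r_k(B^{(k)},n)\le(n!)^{k-1}
 \quad\text{and}\quad
 2^{\Omega(n^{k-2})}\le r_k(k+1,3;n)\le 2^{O(n^{k-2}\log n)},
\end{equation}
and asked for the first gap to be closed~\cite[Problem~8.1]{MSsurvey}. Both gaps were recently closed by Bai, Hu, Liu and Wang~\cite{BHLW} and, independently, by Mulrenin and Pohoata~\cite{MP}.

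\begin{theorem}[\cite{BHLW,MP}]\label{thm:sharp}
If $k\ge3$ is fixed, then
\[
 r_k(B^{(k)},n)=2^{\Theta(n\log n)}
 \quad\text{and}\quad
 r_k(k+1,3;n)=2^{\Theta(n^{k-2}\log n)}.
\]
\end{theorem}

In~\cite{BHLW} these bounds come from a more general theorem about the following two families. Let $k\ge3$ and $2\le r<k$.

\begin{definition}\label{def:F}
For $1\le a\le k/2$, take disjoint sets $U,X,Y,Z$ of sizes $k-2a,a,a,a$, and let $\Delta_{k,a}$ have the three edges
\[
 U\cup X\cup Y,\qquad U\cup X\cup Z,\qquad U\cup Y\cup Z.
\]
For $r\le k-2$, take disjoint sets $S,\{x,y\},W$ of sizes $k-1,2,k-r-1$ and an $(r-1)$-set $U\subseteq S$, and let $T_{k,r}$ have the three edges
\[
 S\cup\{x\},\qquad S\cup\{y\},\qquad U\cup\{x,y\}\cup W.
\]
The family $\mathcal F_{k,r}$ consists of all $\Delta_{k,a}$ with $1\le a\le\min\{k-r,k/2\}$ and, if $r\le k-2$, also $T_{k,r}$.
\end{definition}

\begin{definition}\label{def:H}
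Given a $k$-graph $F$, form the graph $\Gamma_s(F)$ on the edges of $F$ by joining two edges when they have at least $s$ common vertices. The edges through a vertex $v$ induce a subgraph $\Gamma_s(F;v)$. For $r\le k-2$, a $k$-graph $F$ with no isolated vertex belongs to $\mathcal H_{k,r}$ if it is not $k$-partite and the graphs $\Gamma_{r+1}(F)$ and $\Gamma_r(F;v)$, $v\in V(F)$, are all connected. We set $\mathcal H_{k,k-1}=\varnothing$.
\end{definition}

Our aim is a short proof of the main result of Bai, Hu, Liu and Wang.

\begin{theorem}[{\cite[Theorems~1.8 and~1.10]{BHLW}}]\label{thm:main}
For all integers $k\ge3$ and $2\le r<k$ there is $c_{k,r}>0$ such that
\[
 r_k(\mathcal F_{k,r}\cup\mathcal H_{k,r},n)>2^{c_{k,r}n^{r-1}\log n}
\]
whenever $n$ is large enough.
\end{theorem}

Two further consequences are recorded in~\cite{BHLW}. The $k$-uniform tight cycle of length $\ell$ has edges $E_i=\{v_i,\ldots,v_{i+k-1}\}$, with indices modulo $\ell$. Let $F_{\ell,k,d}$ be its subhypergraph with edges $E_d,\ldots,E_{\ell-1}$.

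\begin{corollary}[\cite{BHLW}]\label{cor:more}
Let $k,a,d,\ell$ be fixed integers.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $k\ge3$ and $1\le a\le k/2$, then $r_k(\Delta_{k,a},n)>2^{\Omega(n^{k-a-1}\log n)}$.
\item If $1\le d\le k-3$, $\ell\ge2k+1$ and $k\nmid\ell$, then $r_k(F_{\ell,k,d},n)>2^{\Omega(n^{k-d-2}\log n)}$.
\end{enumerate}
\end{corollary}

The arguments of~\cite{BHLW} and~\cite{MP} have the same two stages. The first produces a set of label patterns that meets every large product set. It is obtained by random selection and deletion in~\cite{BHLW}, and from the flags of a projective plane in~\cite{MP}. The second counts the labelings with no red edge by means of the hypergraph container theorem~\cite{BMS,ST}. We dispense with both stages.

The idea is easiest to see for $r_3(4,3;n)$. Take $3L$ independent random tournaments, where $L$ is a small multiple of $\log n$, and color a triple red if it is cyclic in more than $2L$ of them. Three red triples on four vertices would all be cyclic in one tournament, which is impossible. On the other hand, $n$ given vertices typically carry $\Omega(n^2)$ pair-disjoint triples that are cyclic in every tournament. To turn them all blue, one has to reverse $\Omega(Ln^2)$ of the $3L\binom n2$ arcs. By concentration of measure, the $n$ vertices are therefore blue with probability only $2^{-\Omega(Ln^2)}$. For Theorem~\ref{thm:main}, we replace cyclicity by a parity test on $r$-sets, and we add labels on $(r+1)$-sets to handle the infinite family $\mathcal H_{k,r}$.

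Several ingredients are borrowed. Random labels on faces and partial Steiner systems already appear in the lower bounds in~\eqref{eq:MS}. Excluding configurations by tracking the positions of vertices follows~\cite{BHLW}, and our keys take over the role of the palette supports there. Applying a martingale inequality to an optimal packing is Bollob\'as's device from~\cite{Bol}. Tolerating errors in a constant fraction of many coordinates is in the spirit of the geometric graphs of Erd\H{o}s~\cite{Erd} and of Bollob\'as and Erd\H{o}s~\cite{BE}.
\medskip

\noindent\textit{Organization}. Section~\ref{sec:prelim} fixes notation and states the one external tool. The coloring is defined in Section~\ref{sec:construction}. Its red edges are studied in Section~\ref{sec:red} and its blue cliques in Section~\ref{sec:blue}. Section~\ref{sec:proofs} deduces the results above.

\section{Terminology and Preliminary Results}\label{sec:prelim}

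\subsection{Notation}
We fix $k\ge3$ and $2\le r<k$, and put
\[
 m=\binom kr,\qquad h=\binom k{r+1}.
\]
Logarithms are to base $2$, and $[N]=\{1,\ldots,N\}$. A vertex set is \emph{blue} if all its $k$-subsets are blue. In a $k$-set $E=\{v_1<\cdots<v_k\}\subseteq[N]$, the \emph{position} of $v_i$ is $i$. For $A\subseteq E$, let $\chi_E(A)\in\mathbb F_2^k$ be the vector whose $i$th coordinate is $1$ exactly when $v_i\in A$.

\subsection{Bounded differences}
\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:McD}
Let $\Phi$ be a real function of finitely many independent random variables, each taking finitely many values. Suppose that changing only the $i$th variable changes $\Phi$ by at most $c_i$. Then, for every $t>0$,
\[
 \mathbb P(\Phi\le\mathbb E\Phi-t)\le\exp\left(-\frac{2t^2}{\sum_ic_i^2}\right).
\]
\end{lemma}

\section{The Construction}\label{sec:construction}

\subsection{The coloring rule}
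Let $L$ be a positive integer and let $Q=(\mathbb F_2^k)^{3L}$. We label the $r$-sets and the $(r+1)$-sets by maps
\[
 f=(f_1,\ldots,f_{3L}):\binom{[N]}r\to Q
 \qquad\text{and}\qquad
 g:\binom{[N]}{r+1}\to Q.
\]
A $k$-set $E$ has \emph{key} $z=(z_1,\ldots,z_{3L})\in Q$ if $g$ takes the value $z$ on every $(r+1)$-subset of $E$. It \emph{passes test $j$} if it has a key $z$ and
\begin{equation}\label{eq:test}
 f_j(\sigma)=z_j+\chi_E(\sigma)\qquad\text{for every }\sigma\in\binom Er.
\end{equation}
Color $E$ red if it passes more than $2L$ of the $3L$ tests, and blue otherwise.

The following estimate is proved in Section~\ref{sec:blue}.

\begin{lemma}\label{lem:blue}
There is $\beta=\beta(k,r)>0$ such that the following holds for all large $n$ and all $N\ge n$. Let
\[
 L=\left\lfloor\frac{\log n}{9k(m+h)}\right\rfloor,
\]
and choose all values of $f$ and $g$ independently and uniformly from $Q$. Then each $n$-set $V\subseteq[N]$ is blue with probability at most $2^{-\beta n^r\log n}$.
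\end{lemma}

\subsection{Common tests and vertex positions}
Here and in Section~\ref{sec:red}, the choices of $N,L,f,g$ are arbitrary. A red edge fails fewer than $L$ of the $3L$ tests, which gives the following fact.

\begin{fact}\label{fact:common}
Any three red edges, not necessarily distinct, pass a common test.
\end{fact}

\begin{lemma}\label{lem:position}
Let $E$ and $E'$ be red edges.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $|E\cap E'|\ge r+1$, then $E$ and $E'$ have the same key.
\item If $|E\cap E'|\ge r$ and the keys are equal, then each vertex of $E\cap E'$ has the same position in $E$ as in $E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both keys equal $g(\tau)$ for any $(r+1)$-set $\tau\subseteq E\cap E'$. For (ii), extend the given vertex $v$ to an $r$-set $\sigma\subseteq E\cap E'$. Applying~\eqref{eq:test} to a common test gives $\chi_E(\sigma)=\chi_{E'}(\sigma)$. If $v$ is the $i$th smallest vertex of $\sigma$, then its position in either edge is the location of the $i$th $1$ in this vector.
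\end{proof}

\section{Excluding Forbidden Configurations}\label{sec:red}

\subsection{Three-edge configurations}

\begin{lemma}\label{lem:F}
No member of $\mathcal F_{k,r}$ has a red copy.
\end{lemma}

\begin{proof}
Suppose that there is a red copy. Name its vertices as in Definition~\ref{def:F}, and call its edges $E_1,E_2,E_3$ in the order listed there. By Fact~\ref{fact:common}, they pass a common test $j$.

\medskip\noindent\emph{Case 1: $\Delta_{k,a}$ with $a<k-r$.}
Any two of the edges share $k-a\ge r+1$ vertices. By Lemma~\ref{lem:position}, the position of a vertex does not depend on the edge containing it. Any two of the $k+a$ vertices lie in a common edge, so they all have different positions. But there are only $k$ positions.

\medskip\noindent\emph{Case 2: $\Delta_{k,a}$ with $a=k-r$.}
Now $U\cup X$, $U\cup Y$ and $U\cup Z$ are $r$-sets, and~\eqref{eq:test} for $E_1$ gives $f_j(U\cup X)+f_j(U\cup Y)=\chi_{E_1}(X\cup Y)$. Adding the analogous identities for $E_2$ and $E_3$, we obtain
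\begin{equation}\label{eq:parity}
 \chi_{E_1}(X\cup Y)+\chi_{E_2}(X\cup Z)+\chi_{E_3}(Y\cup Z)=0.
\end{equation}
By symmetry, assume that $\min X<\min Y<\min Z$. Let $i$ be the position of $\min Y$ in $E_3$. Then $i-1$ vertices of $U$, and also $\min X$, precede all of $Y\cup Z$. Hence $E_1$ and $E_2$ have the same $i$th vertex, and it lies in $U\cup X$. So the first two vectors in~\eqref{eq:parity} agree in coordinate $i$. The third has a $1$ there, a contradiction.

\medskip\noindent\emph{Case 3: $T_{k,r}$.}
Here $|E_1\cap E_2|=|S|=k-1\ge r+1$. By Lemma~\ref{lem:position}, $E_1$ and $E_2$ have the same key and give each vertex of $S$ the same position. The remaining position is taken by $x$ in $E_1$ and by $y$ in $E_2$. Thus $\chi_{E_1}(U\cup\{x\})=\chi_{E_2}(U\cup\{y\})$, and so $f_j(U\cup\{x\})=f_j(U\cup\{y\})$. But $E_3$ contains both of these $r$-sets, and~\eqref{eq:test} forces $f_j$ to be injective on $\binom{E_3}r$.
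\end{proof}

\subsection{Connected configurations}

\begin{proposition}\label{prop:H}
No member of $\mathcal H_{k,r}$ has a red copy.
\end{proposition}

\begin{proof}
Suppose that $F\in\mathcal H_{k,r}$ is red. Since $\Gamma_{r+1}(F)$ is connected, Lemma~\ref{lem:position}(i) shows that all edges of $F$ have one key. Since $\Gamma_r(F;v)$ is connected, Lemma~\ref{lem:position}(ii) then shows that each vertex $v$ has one position in all edges of $F$ through it. Sorting the vertices by this position makes $F$ $k$-partite, a contradiction.
\end{proof}

\section{Bounding Blue Cliques}\label{sec:blue}

\begin{proof}[Proof of Lemma~\ref{lem:blue}]
Let $\mathcal S$ be a maximal family of $k$-subsets of $V$ in which no two members share $r+1$ vertices. Every $k$-subset of $V$ shares at least $r+1$ vertices with some member, so
\begin{equation}\label{eq:packing}
 |\mathcal S|\ge\frac{\binom nk}{h\binom{n-r-1}{k-r-1}}=\frac1{h^2}\binom n{r+1}.
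\end{equation}
Each $(r+1)$-set lies in at most one member of $\mathcal S$, and hence each $r$-set lies in at most $n$ members. Put
\[
 p=|Q|^{1-m-h}\qquad\text{and}\qquad D=3mnp.
\]
Since $|Q|=2^{3kL}$, the choice of $L$ gives $p\ge n^{-1/3}$.

Call $\mathcal R\subseteq\mathcal S$ \emph{sparse} if each $r$-set lies in at most $D$ members of $\mathcal R$. This notion does not involve the labels. If $E$ passes exactly $s$ tests, give it weight $w(E)=\max\{s-2L,0\}$, so that $0\le w(E)\le L$. Define
\[
 \Phi=\max_{\mathcal R\text{ sparse}}\ \sum_{E\in\mathcal R}w(E).
\]
Blue edges have weight $0$, so $\Phi=0$ whenever $V$ is blue.

\medskip\noindent\textbf{The mean of $\Phi$.}
Call $E$ \emph{perfect} if it passes all $3L$ tests, in which case $w(E)=L$. Fix $\sigma\in\binom Er$. Whatever the value of $f(\sigma)$, exactly one choice of the other $m+h-1$ labels inside $E$ makes $E$ perfect. So $E$ is perfect with probability $p$, even conditionally on $f(\sigma)$. Two members of $\mathcal S$ have at most one labeled subset in common, and it is an $r$-set. Therefore the events that members of $\mathcal S$ are perfect are pairwise independent.

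A member $E\in\mathcal S$ shares an $r$-set with at most $mn$ other members. Given that $E$ is perfect, the expected number of these that are perfect is at most $mnp$. By Markov's inequality, this number is at most $2mnp$ with conditional probability at least $1/2$. The perfect members for which it is at most $2mnp$ form a sparse family, because $2mnp+1\le D$. Hence
\begin{equation}\label{eq:mean}
 \mathbb E\Phi\ge\tfrac12Lp|\mathcal S|.
\end{equation}

\noindent\textbf{The effect of one variable.}
Regard $\Phi$ as a function of the independent variables $f_j(\sigma)$ and $g(\tau)$, where $j\in[3L]$, $\sigma\in\binom Vr$ and $\tau\in\binom V{r+1}$. Changing $f_j(\sigma)$ affects only test $j$, and only for sets containing $\sigma$. It thus changes the total weight of each sparse family, and hence $\Phi$, by at most $D$. Changing $g(\tau)$ affects at most one member of $\mathcal S$, so it changes $\Phi$ by at most $L$. For large $n$ we have $D^2\ge n^{4/3}\ge nL$, so these bounds $c_i$ satisfy
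\begin{equation}\label{eq:squares}
 \sum_ic_i^2\le3Ln^rD^2+n^{r+1}L^2\le4Ln^rD^2=36m^2Lp^2n^{r+2}.
\end{equation}

By~\eqref{eq:mean}, \eqref{eq:squares} and Lemma~\ref{lem:McD} with $t=\mathbb E\Phi$,
\[
 \mathbb P(V\text{ is blue})\le\mathbb P(\Phi=0)
 \le\exp\left(-\frac{L|\mathcal S|^2}{72m^2n^{r+2}}\right).
\]
As $L=\Omega(\log n)$, and $|\mathcal S|=\Omega(n^{r+1})$ by~\eqref{eq:packing}, this is at most $2^{-\beta n^r\log n}$ for a suitable $\beta=\beta(k,r)>0$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_{k,r}=\beta/2$ and $N=\lfloor2^{c_{k,r}n^{r-1}\log n}\rfloor$, and choose $L,f,g$ as in Lemma~\ref{lem:blue}. The expected number of blue $n$-sets is at most $N^n2^{-\beta n^r\log n}<1$, so some choice of $f$ and $g$ has none. By Lemma~\ref{lem:F} and Proposition~\ref{prop:H}, this coloring has no red member of $\mathcal F_{k,r}\cup\mathcal H_{k,r}$. The Ramsey number is therefore at least $N+1$.
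\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bounds are those in~\eqref{eq:MS}. We have $B^{(3)}\cong\Delta_{3,1}$. For $k\ge4$, choosing $x,y\in T$, $U=\{u\}$ and $W=T\setminus\{x,y\}$ exhibits $T_{k,2}$ inside $B^{(k)}$. So the first lower bound is the case $r=2$ of Theorem~\ref{thm:main}. Up to isomorphism, $\Delta_{k,1}$ is the only $k$-graph with $k+1$ vertices and three edges, so the second is the case $r=k-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
For (i), take $r=k-a$. For (ii), take $r=k-d-1$ and check, as in~\cite{BHLW}, that $F=F_{\ell,k,d}$ belongs to $\mathcal H_{k,r}$.

Successive edges of $E_d,\ldots,E_{\ell-1}$ share $k-1\ge r+1$ vertices, so $\Gamma_{r+1}(F)$ is connected. The edges $E_{\ell-1}$ and $E_d$ share the $r$ vertices $v_d,\ldots,v_{k-2}$, so the list closes up to a cycle in $\Gamma_r(F)$. The edges of $F$ through a vertex $v$ form an arc of this cycle, which is nonempty because $d<k$. Hence $v$ is not isolated and $\Gamma_r(F;v)$ is connected.

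Finally, any $k$ successive terms of $v_d,v_{d+1},\ldots,v_{\ell+k-2}$ form an edge of $F$. In a $k$-partition, two terms would therefore be in the same class exactly when their indices, taken as integers, are congruent modulo $k$. The terms $v_d$ and $v_{\ell+d}$ are the same vertex, so this would force $k\mid\ell$.
\end{proof}

\section*{Remarks}

\noindent\textbf{The role of the keys.}~~Fact~\ref{fact:common} controls three edges at a time, whereas members of $\mathcal H_{k,r}$ can be arbitrarily large. This is why keys must match exactly: equality of keys propagates along paths of any length. Exact matching costs little, since the term coming from $g$ in~\eqref{eq:squares} is of lower order.
\medskip

\noindent\textbf{Larger values of $t$.}~~In~\cite{BHLW}, the second estimate of Theorem~\ref{thm:sharp} is also lifted to tower-type bounds on $r_k(k+1,t;n)$ for $4\le t\le k-2$, using the stepping-up lemma of~\cite{MSEH} and a new one for odd uniformity. Those lemmas are independent of Theorem~\ref{thm:main}, and we neither use nor reprove them.

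\end{document}
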